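\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\def\R{\mathbb{R}}
\def\theta{\vartheta}
\def\epsilon{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of ancient convex lenses under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow, triple junctions, ancient solutions.}

\begin{abstract}
We classify the ancient convex lens-shaped solutions of mean curvature
flow that have a mirror plane and, above the planar case, an axis of
rotation. In every dimension and for every acute contact angle there
are exactly two: a self-similarly shrinking lens, and a lens that
sweeps out a slab. We also prove that the self-similar lens is unique
in this class and that every solution in the class converges to it
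after rescaling.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Oliver Schn\"urer and his collaborators \cite{Lens} proved that a
convex symmetric lens-shaped network contracts to a point under curve
shortening flow and becomes self-similar. Giovanni Bellettini and
Matteo Novaga \cite{BN} treated nonconvex lenses, and Xinfu Chen and
Jong-Shenq Guo \cite{CG} other contact angles. In higher dimensions,
Alexandre Freire \cite{Freire} established short-time existence and
preservation of convexity. These works describe the flow forwards in
time. Here we determine the solutions that have existed for all
negative times. Such \emph{ancient} solutions are the possible limits
of rescalings of the flow.

Fix $n\ge1$ and $0<\alpha<\frac\pi2$. By a \emph{convex lens} we mean
the graph $M\subset\R^{n+1}$ of a smooth concave function $u$ on a
closed ball $\Omega\subset\R^n$, called the base, such that
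\[
u=0,\qquad |Du|=\tan\alpha\qquad\text{on }\partial\Omega .
\]
For $n\ge2$ we require $u$ to be radial. For $n=1$ it need not be
even. If $\alpha=\frac\pi3$, then $M$, its mirror image and
$\R^n\setminus\Omega$ meet at $120^\circ$. For $n=1$ these are the
networks of \cite{Lens}. A \emph{solution} is a smooth family $(M_t)$
of convex lenses with
\begin{equation}\label{mcf}
\Big(\frac d{dt}F\Big)^\perp=-H\nu ,
\end{equation}
where $F$ is the position, $\nu$ the upward normal and $H\ge0$ the mean
curvature. Solutions are always continued to their maximal time.

Our main result is the following.

\begin{theorem}\label{ancient thm}
Up to translations in space and time and parabolic dilations, there are
exactly two ancient solutions:
\begin{enumerate}[(i)]
\item a self-similarly shrinking lens $N_t=\sqrt{-2t}\,N$;
\item a solution $(P_t)_{t<0}$ whose height tends to $\alpha$ and whose
base has radius $(1+o(1))|t|$ as $t\to-\infty$.
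\end{enumerate}
In particular, for $n=1$ every ancient solution has a vertical axis of
symmetry.
\end{theorem}

For closed convex curves, Panagiota Daskalopoulos, Richard Hamilton and
Nata\v sa \v Se\v sum \cite{DHS} showed that the ancient solutions are
circles and Angenent ovals. Xu-Jia Wang \cite{Wang} proved that a
closed convex ancient hypersurface sweeps out either all of space or a
slab. Theodora Bourni, Mat Langford and Giuseppe Tinaglia \cite{BLT}
proved that there is exactly one rotationally symmetric example filling
a given slab. Orthogonal contact with a sphere is treated in \cite{BL}.
To our knowledge, neither the existence of $(P_t)$ nor a classification
was known for lenses, even in the plane.

Two further results enter the proof.

\begin{theorem}\label{shrinker thm}
There is exactly one convex lens $N$ with $H=\langle F,\nu\rangle$.
\end{theorem}

For $n=2$ and $\alpha=\frac\pi3$, Pietro Baldi, Emanuele Haus and Carlo
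Mantegazza \cite{BHM} constructed a rotationally symmetric self-similar
lens and asked whether it is unique. Theorem~\ref{shrinker thm} gives
uniqueness among convex ones, for all $n$ and $\alpha$.

\begin{theorem}\label{forward thm}
Every solution contracts to a point $x_0$ at a finite time $T$, and
\[
(2(T-t))^{-1/2}(M_t-x_0)\to N\quad\text{smoothly as }t\nearrow T.
\]
\end{theorem}

For $n=1$, Theorems \ref{shrinker thm} and \ref{forward thm} go back to
\cite{Lens,CG}.

We have no formula for $P_t$, and its uniqueness is proved from the
leading order of the asymptotics alone. Of two solutions in slabs of
different heights, the taller one is narrower in the distant past. This
restricts the way in which they can cross at all later times. Two
solutions of equal height inherit this restriction in both directions,
because either one can be dilated slightly, and this forces them to
coincide.

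Section~\ref{notation sec} fixes notation and collects the basic tools.
In Section~\ref{height sec} we show that a solution either keeps
bounded proportions or comes from a slab. Section~\ref{shrinker sec}
treats the uniqueness of $N$. Theorems \ref{shrinker thm} and
\ref{forward thm} are completed in Section~\ref{rescaling sec}, and
Theorem~\ref{ancient thm} in Section~\ref{slab sec}.

Rotational symmetry is an assumption for $n\ge2$ throughout. We do not
settle the conjecture of \cite{BHM} that it is automatic for
self-similar lenses, and so we do not obtain Theorem~\ref{forward thm}
for arbitrary convex bases.

\section{Notation}\label{notation sec}
\noindent
We describe $M_t$ by its profile $z=u(x,t)$, $a(t)\le x\le b(t)$. For
$n\ge2$ the profile is even. Put
\[
w=\max u,\qquad R=\tfrac12(b-a),\qquad V=\int_\Omega u .
\]
The angle $\theta\in[-\alpha,\alpha]$ is defined by $u_x=-\tan\theta$,
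and $s$ is arc length. The principal curvatures are $\kappa=\theta_s$
and, $n-1$ times, $\lambda=\sin\theta/x$. Terms with a factor $n-1$ are
omitted if $n=1$. We have
\begin{equation}\label{graph eq}
(x^{n-1}\sin\theta)_x=x^{n-1}H,\qquad
f:=-u_t=\frac H{\cos\theta}=\theta_x+(n-1)\frac{\tan\theta}x .
\end{equation}
Integration by parts gives
\begin{equation}\label{volume eq}
\dot V=-|S^{n-1}|\Big(\alpha R^{n-1}
+(n-1)\int_0^R(\tan\theta-\theta)x^{n-2}\,dx\Big),
\end{equation}
where $|S^0|=2$. The integral lies between $0$ and $wR^{n-2}$.
Concavity gives $w\le R\tan\alpha$ and $V\ge cwR^n$ with $c=c(n)>0$.

By \cite[Theorems 1.1 and 1.2]{Freire}, a smooth graph with contact
angle $\alpha$ has a unique evolution for a short time, and concavity
is preserved. Symmetry is preserved by uniqueness.

\begin{lemma}[Regularity]\label{reg lem}
If $w\ge\delta$ and $R\le1/\delta$ on $[t_1-\delta,t_1]$, then the
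curvatures of $M_{t_1}$ and their derivatives of each order are bounded
in terms of $n$, $\alpha$ and $\delta$.
\end{lemma}
\begin{proof}
For $0\le z\le\delta/2$ the right branch of the profile is a graph
$x=r(z,t)$ with $|r_z|\le4/\delta^2$ and
\begin{equation}\label{rim eq}
r_t=\frac{r_{zz}}{1+r_z^2}-\frac{n-1}r,\qquad r_z(0,t)=-\cot\alpha .
\end{equation}
For $n\ge2$ we also have $r\ge\frac\delta2\cot\alpha$. The left branch
is analogous. If $u(x,t_1)\ge\delta/4$, then at all earlier times the
solution is a graph with $|Du|\le\tan\alpha$ over the ball of radius
$\frac\delta4\cot\alpha$ about $x$. Now apply the local interior and
boundary estimates for uniformly parabolic quasilinear equations
\cite[Chapters XII, XIII]{Lieberman} and the Schauder estimates.
\end{proof}

So a solution continues as long as $w$ stays away from zero. By
\eqref{volume eq} and $V\le CR^{n+1}$, the maximal time $T$ is finite,
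and $w\to0$ as $t\nearrow T$.

\begin{lemma}[Strict convexity]
All principal curvatures are positive after the initial time.
\end{lemma}
\begin{proof}
Since $r_t=-H/\sin\theta$, differentiating the boundary condition in
\eqref{rim eq} gives $H_s=\kappa H\cot\alpha$ at $x=b$, and similarly
at $x=a$. The strong maximum principle and Hopf's lemma give $H>0$.
This settles $n=1$.

For $n\ge2$, \eqref{graph eq} gives $\lambda>0$. On the axis
$\kappa=\lambda$. Elsewhere, following the normal motion,
\[
\partial_t\kappa=\Delta\kappa+|A|^2\kappa
+2(n-1)\frac{\cos^2\theta}{x^2}(\lambda-\kappa),
\]
which excludes an interior zero of $\kappa\ge0$. At a zero with $x=b$,
the identity $\lambda_s=(\kappa-\lambda)\cos\theta/x$ would give
$\kappa_s=(n-1)\lambda^2\cot\alpha>0$. This contradicts $\kappa\ge0$.
\end{proof}

We may therefore use $\theta$ as a parameter. Primes denote derivatives
with respect to $\theta$. The support function
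$S=x\sin\theta+z\cos\theta$ satisfies
\[
x=S\sin\theta+S'\cos\theta,\quad z=S\cos\theta-S'\sin\theta,\quad
\tfrac1\kappa=S''+S,\quad\tfrac1\lambda=S'\cot\theta+S .
\]
In particular $z'=-\sin\theta/\kappa$. From now on, time derivatives of
$S$ and $H$ are taken at fixed $\theta$. Then \eqref{mcf} becomes
\begin{equation}\label{support eq}
S_t=-H,\qquad S'=\pm S\cot\alpha\quad\text{at }\theta=\pm\alpha .
\end{equation}
We shall use the operators
\[
LU=\kappa^2(U''+U)+(n-1)\lambda^2(U'\cot\theta+U),\qquad
\mathcal Dg=\frac{L(Hg)-gLH}H .
\]
The second has no term of order zero. For $n\ge2$ they act on even
functions, for which $U'\cot\theta$ equals $U''$ at $\theta=0$. Hence
the maximum principle holds across the axis.

The next lemma is Richard Hamilton's Harnack inequality
\cite{Hamilton}. The proof of Ben Andrews \cite{Andrews} respects our
boundary condition.

\begin{lemma}[Harnack inequality]\label{harnack lem}
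A solution on $(t_0,T)$ satisfies $H_t\ge-H/(2(t-t_0))$. An ancient
solution satisfies $H_t\ge0$.
\end{lemma}
\begin{proof}
Let $\kappa_i$ be the principal curvatures and $b_i=-(1/\kappa_i)_t$.
Then $H_t=\sum\kappa_i^2b_i=LH$, and by Cauchy--Schwarz
\[
H_{tt}=LH_t+2\sum\kappa_i^3b_i^2\ge LH_t+2H_t^2/H .
\]
Thus $Q=H_t/H$ satisfies $Q_t\ge\mathcal DQ+2Q^2$. Both $H$ and $H_t$
obey the boundary condition in \eqref{support eq}, so $Q'=0$ at
$\pm\alpha$. Compare $Q$ with $-1/(2(t-t_1))$ and let $t_1\searrow t_0$.
\end{proof}

We also need the following fact, which underlies Sturm's theorem on
sign changes; compare \cite{Matano}.

\begin{lemma}[Nodal domains]\label{nodal lem}
Let $D=S_2-S_1$ be the difference of two solutions of
\eqref{support eq} on $[-\alpha,\alpha]\times[t_0,t_1]$. Then every
component of $\{D\ne0\}$ meets $\{t=t_0\}$.
\end{lemma}
\begin{proof}
We have
$D_t=\kappa_1\kappa_2(D''+D)+(n-1)\lambda_1\lambda_2(D'\cot\theta+D)$.
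For large $C$, the function $E=e^{-Ct}(1-\cos\alpha\cos\theta)^{-2}D$
solves a linear parabolic equation with negative coefficient of order
zero. At $\theta=\pm\alpha$ it satisfies $E'=\mp E\cot\alpha$. So the
maximum of $|E|$ on a component is attained at $t=t_0$.
\end{proof}

In particular, ordered solutions stay ordered, and solutions that agree
at one time agree afterwards.

\section{Height Estimates and Convergence to a Point}\label{height sec}
\noindent
From now on we translate so that $T=0$ and the origin lies in every
base. Then $S\ge0$. For an ancient solution let $J=(-\infty,0)$ and
$K=0$. For a solution starting at a finite time $t_0$ let $J=[t_0/2,0)$
and $K=1/|t_0|$. Constants $c,C>0$ may depend on the solution, but not
on $t$.

By Lemma~\ref{harnack lem}, $H(\theta,\tau)\ge\frac12H(\theta,t)$ for
$t\le\tau$ in $J$. Hence on $J$
\begin{equation}\label{harnack eq}
H_t\ge-KH,\qquad S\ge\tfrac12|t|H .
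\end{equation}
Let $m(t)=u(0,t)$ and $\rho(t)=\min\{-a(t),b(t)\}$. For $n\ge2$ these
are just $w$ and $R$.

\begin{lemma}[The centre moves slowly]\label{slow lem}
On $J$ we have $-\dot m\le Cm/\rho^2$.
\end{lemma}
\begin{proof}
Differentiate the function $f(x,t)$ of \eqref{graph eq} at fixed $x$.
Since $\theta_t=f_x\cos^2\theta$ and $\theta_x>0$,
\[
(f_x\cos^2\theta)_x+(n-1)\frac{f_x}x=f_t
=\frac{H_t}{\cos\theta}+\frac{f_x^2\cos^2\theta}{\theta_x}\ge-Kf .
\]
After a reflection we may assume $f_x(0)\ge0$. Let
$\rho_1=\min\{\rho,K^{-1/2}\cos\alpha\}$, with $\rho_1=\rho$ if $K=0$.
As $\rho$ is bounded when $K>0$, we have $\rho_1\ge c\rho$.

We claim that $f\ge\frac12f(0)$ on $[0,\rho_1]$. Fix $x_1\le\rho_1$ and
let $x_0$ be a maximum point of $f$ on $[0,x_1]$. There is nothing to
prove if $x_0=x_1$. Otherwise $G=f_x\cos^2\theta$ satisfies
$G(x_0)\ge0$, and $G_x\ge-Kf(x_0)$ wherever $G<0$ on $[x_0,x_1]$. Thus
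$G\ge-Kf(x_0)(x-x_0)$ there, and
\[
f(x_1)\ge f(x_0)\Big(1-\frac{Kx_1^2}{2\cos^2\alpha}\Big)\ge\tfrac12f(0).
\]

By the claim and \eqref{graph eq}, $\sin\theta(x)-\sin\theta(0)\ge
cf(0)x$ on $[0,\rho_1]$. The same bound follows for $\tan\theta=-u_x$.
Concavity gives $|u_x(0)|\le m/\rho$. Therefore
$0\le u(\rho_1)\le2m-\frac c2f(0)\rho_1^2$, and $f(0)=-\dot m$.
\end{proof}

Call a solution \emph{collapsed} if it is ancient and $w$ is bounded.
The following is an analogue of the dichotomy in \cite{Wang}.

\begin{proposition}\label{dichotomy prop}
If a solution is not collapsed, then on $J$
\[
c\sqrt{|t|}\le w\le R\tan\alpha\le C\sqrt{|t|} .
\]
\end{proposition}
\begin{proof}
For $\theta\ge0$ we have $S\le b+w$. So $\kappa\le H$ and
\eqref{harnack eq} give
\[
w=\int_0^\alpha\frac{\sin\theta}\kappa\,d\theta\ge\frac{2c_0|t|}{b+w},
\qquad c_0=\frac{1-\cos\alpha}4 .
\]
The same holds with $-a$ in place of $b$.

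Call $t\in J$ \emph{thin} if $w^2\le c_0|t|$. At a thin time,
$\rho\ge c_0|t|/w$. Moreover $m\ge cw$ at such a time. This is trivial
for $n\ge2$. For $n=1$ it follows from $m\ge w\rho/(2R)$, which holds
by concavity, and from $wR\le V=2\alpha|t|$. Lemma~\ref{slow lem} now
shows that at thin times
\[
\frac d{dt}m^{-2}\le\frac C{m^2\rho^2}\le\frac C{t^2}.
\]

Let $t_1$ be thin. Let $\tau$ be the left end of the maximal interval
of thin times containing $t_1$. For $t\le t_1$ in this interval,
\[
w(t_1)^{-2}\le m(t_1)^{-2}\le Cw(t)^{-2}+C/|t_1| .
\]
If $\tau$ is finite, then $w(\tau)^2=c_0|\tau|$ or $\tau=t_0/2$. In
both cases $w(\tau)^{-2}\le C/|\tau|\le C/|t_1|$. If $\tau=-\infty$,
then $w(t)\to\infty$ as $t\to\tau$, since the solution is not
collapsed. Thus $w^2\ge c|t|$ at thin times, and hence on all of $J$.

Finally, \eqref{volume eq} gives
$-\dot V\le CR^{n-1}\le C(V/w)^{1-1/n}$. So
$-\frac d{dt}V^{1/n}\le C|t|^{-(n-1)/(2n)}$. Integrating up to $t=0$
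yields $V\le C|t|^{(n+1)/2}$, and then $R^n\le CV/w\le C|t|^{n/2}$.
\end{proof}

The restriction of a solution to a finite time interval is never
collapsed. Hence every solution contracts to a point.

\section{Uniqueness of Self-Similar Lenses}\label{shrinker sec}
\noindent
In this section we prove

\begin{proposition}\label{unique prop}
There is at most one convex lens with $H=S$.
\end{proposition}

Such a lens generates a self-similar solution, so it is strictly
convex.

\subsection{Symmetry and Monotonicity}

\begin{lemma}\label{even lem}
If $n=1$ and $H=S$, then $S$ is even.
\end{lemma}
\begin{proof}
Here $S''+S=1/S$. Let $D(\theta)=S(\theta)-S(-\theta)$. The boundary
conditions give
\[
0=\big[D'\sin\theta-D\cos\theta\big]_0^\alpha
=-\int_0^\alpha\frac{D(\theta)\sin\theta}{S(\theta)S(-\theta)}\,d\theta .
\]
So $S(\theta_0)=S(-\theta_0)$ for some $\theta_0\in(0,\alpha)$. As
$S'^2+S^2-2\log S$ is constant, $S'(\theta_0)=\pm S'(-\theta_0)$.

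With the minus sign, $S$ is even by uniqueness for the differential
equation. With the plus sign, $S$ has the period $2\theta_0<\pi$. Uwe
Abresch and Joel Langer \cite{AL} proved that the least period of a
nonconstant positive solution exceeds $\pi$. So $S$ would be constant,
contrary to the boundary condition.
\end{proof}

From now on we work on the half $x\ge0$ of the profile. Put $\xi=S'$,
$p=\cos\theta/x$ and $k=\kappa/H$. The equation $H=S$ and the
definitions give
\begin{equation}\label{ode eq}
\begin{gathered}
H_s=\kappa\xi,\qquad\xi_s=1-\kappa H,\qquad p\xi=1-\lambda H,\\
\lambda_s=(\kappa-\lambda)p,\qquad p_s=-\kappa\lambda-p^2 .
\end{gathered}
\end{equation}
We have $LH=LS=H$, and \eqref{ode eq} turns $\mathcal D$ into
\[
\mathcal Dg=g_{ss}+\big((n-1)p-\xi+2k\xi\big)g_s
=\frac{(\omega g_s)_s}\omega,\qquad
\omega=H^2x^{n-1}e^{-(x^2+z^2)/2}.
\]

The computation below is the rotationally symmetric form of Gerhard
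Huisken's equation for $A/H$ in \cite{Huisken}.

\begin{lemma}\label{pinch lem}
The function $k$ is nondecreasing, and $k\ge1/n$.
\end{lemma}
\begin{proof}
For $n=1$ we have $k=1$. For $n\ge2$ let $l=\lambda/H$ and
$q=k-l=1-nl$. By \eqref{ode eq}, $l_s=qp-kl\xi$. Differentiating again
and using $k+(n-1)l=1$, we get
\[
\mathcal Dl=-pl_s+qp_s-kl\xi_s=-2p^2q .
\]
Hence $\mathcal Dq=2np^2q$. It follows that $\omega qq_s$ is
nondecreasing. It vanishes on the axis, so $q^2$ is nondecreasing.
Therefore $q$ is monotone and has one sign.

Suppose $q\le0$. Then $\lambda_s\le0$ and $l_s\ge0$, so $H=\lambda/l$
is nonincreasing. But $H_s=\kappa H\cot\alpha>0$ at the boundary. So
$q$ is nonnegative and nondecreasing. As $nk=1+(n-1)q$, the lemma
follows.
\end{proof}

\subsection{An Eigenvalue Estimate}

\begin{lemma}\label{gap lem}
Let $\mu_1$ be the least positive eigenvalue of $-\mathcal D$, with
regularity on the axis and $g_s=0$ at $x=b$. Then $\mu_1>2$.
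\end{lemma}
\begin{proof}
We test with the normal speed $U=z\cos\theta$ of a vertical stretching.
From $z'=-\sin\theta/\kappa$ we find
\[
U'\cot\theta+U=-\frac{\cos^2\theta}\kappa,\qquad
U''+U=\frac{2\sin^2\theta-\cos^2\theta}\kappa
+\frac{\kappa'\sin\theta\cos\theta}{\kappa^2}.
\]
By \eqref{ode eq},
$\kappa'=\xi-(n-1)(\kappa-\lambda)\lambda\cot\theta/\kappa$. Together
with $z=H\cos\theta-\xi\sin\theta$, this gives
$LU+U=2\kappa\sin^2\theta$. Thus $\varphi=U/H$ satisfies
\[
\mathcal D\varphi+2\varphi=2k\sin^2\theta .
\]
The right side is increasing by Lemma~\ref{pinch lem}. The function
$\varphi=(1+x\tan\theta/z)^{-1}$ is strictly decreasing, and
$\varphi_s<0$ at $x=b$.

An eigenfunction $g$ for $\mu_1$ changes sign once and has
$\int g\,\omega\,ds=0$. Since $\omega g_s=-\mu_1\int_0^sg\,\omega$, it
is strictly monotone. We take it increasing, so $g>0$ at $x=b$.
Green's formula gives
\[
(2-\mu_1)\int g\varphi\,\omega\,ds
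=2\int gk\sin^2\theta\,\omega\,ds-\omega g\varphi_s\big|_{x=b}>0 ,
\]
because an increasing function with mean zero has positive integral
against an increasing function. For the same reason
$\int g\varphi\,\omega\,ds<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique prop}]
For $d>0$ let $u^d$ be the regular radial solution of $H=S$ with
$u^d(0)=d$. It exists near $0$, is unique and depends smoothly on $d$,
by the contraction principle applied to the integrated form of the
first equation in \eqref{graph eq}. By Lemma~\ref{even lem}, every
convex lens with $H=S$ is of this form.

Let $\mathcal S$ be the set of $d$ for which $u^d$, up to its first
zero, is a convex lens with some angle $\alpha(d)\in(0,\frac\pi2)$. By
strict convexity, $\mathcal S$ is open and $\alpha(d)$ is smooth. We
show that $\alpha$ has positive derivative and that $\mathcal S$ is an
interval.

Differentiating $H=S$ in $d$ at fixed $\theta$ gives
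$L\partial_dS=-\partial_dS$. So $g=\partial_dS/H$ solves
$\mathcal Dg=-2g$ and is positive on the axis. Now consider the regular
solution of $\mathcal Dg=-\mu g$ with the same value on the axis. Its
derivative at $x=b$ is negative for small $\mu>0$, and it cannot vanish
for $0<\mu<\mu_1$. By Lemma~\ref{gap lem} it is negative for $\mu=2$.
At $\theta=\alpha(d)$ we therefore have
\[
z=0,\qquad z'<0,\qquad\partial_dz=-Hg'\sin\theta>0 .
\]
Hence $d\alpha/dd>0$.

Suppose that a component of $\mathcal S$ has left endpoint $d_0>0$. For
$d$ in this component close to $d_0$, we have
$\alpha(d)\le\alpha_1<\frac\pi2$. Lemma~\ref{pinch lem} gives
$\kappa\ge S/n\ge d_0\cos\alpha_1/n$. So the slopes and the radii of
these lenses stay bounded as $d\searrow d_0$. It follows that $u^{d_0}$
is concave and reaches zero with finite slope. Thus $d_0\in\mathcal S$,
a contradiction. Every component therefore has left endpoint $0$, and
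there is only one.
\end{proof}

\section{Proof of Theorems \ref{shrinker thm} and \ref{forward thm}}
\label{rescaling sec}
\noindent
Let $\Phi(X,t)=(4\pi|t|)^{-n/2}e^{-|X|^2/(4|t|)}$ and
\[
\Theta(t)=\int_{M_t}\Phi-\cos\alpha\int_{\Omega_t}\Phi .
\]
Apply the computation behind Huisken's monotonicity formula
\cite{Huisken} to $M_t$ and to the flat piece $\Omega_t$. Each produces
a boundary term $\int\langle D\Phi+\Phi Y,\eta\rangle$. Here $Y$ is the
velocity of $\partial\Omega_t$ and $\eta$ is the respective outer
conormal. Both $D\Phi$ and $Y$ are horizontal along $\partial\Omega_t$.
The horizontal part of the conormal of $M_t$ is $\cos\alpha$ times the
conormal of $\Omega_t$. So the boundary terms cancel, and
\begin{equation}\label{mono eq}
\dot\Theta=-\int_{M_t}\Big(H-\frac S{2|t|}\Big)^2\Phi .
\end{equation}

\begin{proof}[Proof of Theorems \ref{shrinker thm} and \ref{forward thm}]
Take any solution and any sequence $\sigma_i\to\infty$. By
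Proposition~\ref{dichotomy prop} and Lemma~\ref{reg lem}, a subsequence
of the flows $\sigma_iM_{t/\sigma_i^2}$ converges smoothly, locally in
$t<0$, to a solution. Its $\Theta$ is constant, equal to the limit of
the original $\Theta(t)$ as $t\nearrow0$. By \eqref{mono eq}, its slice
at $t=-\frac12$ satisfies $H=S$. So $N$ exists. It is unique by
Proposition~\ref{unique prop}, and hence the limit does not depend on
the sequence.
\end{proof}

\begin{proposition}\label{noncollapsed prop}
An ancient solution that is not collapsed is a translate of $(N_t)$.
\end{proposition}
\begin{proof}
Proposition~\ref{dichotomy prop} holds on $(-\infty,0)$. So the
argument above also applies to sequences $\sigma_i\to0$, and again the
limit is $(N_t)$. Thus $\Theta$ has the same limit at $-\infty$ and at
$0$. By \eqref{mono eq}, $H=S/(2|t|)$ at all times.
\end{proof}

\section{Existence and Uniqueness of Collapsed Lenses}\label{slab sec}

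\subsection{Existence}
We let thin lenses evolve and wait until they have fixed proportions.
This idea comes from Brian White's construction of ancient ovals
\cite{White}.

\begin{proposition}\label{exist prop}
There is a collapsed solution with even profile.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the value of $R/w$ for $N$. Start the flow from even
convex lenses $M^j$ with $R/w\to\infty$. By Theorem~\ref{forward thm},
for large $j$ there is a time at which $R/w=2\Lambda$. Shift and dilate
so that this time is $0$ and $w(0)=1$. Let $t_j<0$ be the new initial
time.

At time $0$ each lens lies above a fixed small dilate of $N$. By
Lemma~\ref{nodal lem}, there are $\tau,\delta>0$ independent of $j$
such that $w\ge\delta$ up to time $\tau$. Lemma~\ref{reg lem} gives
$H\le C$ at time $\tau$. By Lemma~\ref{harnack lem}, for $t<\tau$,
\[
S(\cdot,t)-S(\cdot,\tau)
\le C\int_t^\tau\sqrt{\frac{\tau-t_j}{\sigma-t_j}}\,d\sigma
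\le2C(\tau-t).
\]
Thus $R(t)\le C(1+|t|)$ uniformly in $j$. Since $w(t_j)\ge1$, we have
$R(t_j)\to\infty$, and so $t_j\to-\infty$.

By Lemma~\ref{reg lem}, a subsequence converges to an ancient solution.
It has $R/w=2\Lambda$ at time $0$. By
Proposition~\ref{noncollapsed prop} it is collapsed.
\end{proof}

\subsection{Asymptotics}
As in \cite{BLT}, the change of volume shows that no height is lost
between the centre and the rim.

\begin{lemma}\label{asym lem}
For a collapsed solution let $W=\lim_{t\to-\infty}w(t)$ and
$v=\alpha/W$. Then for every $\epsilon>0$,
\[
\frac{x(\pm\theta,t)}{|t|}\to\pm v\quad\text{as }t\to-\infty,
\quad\text{uniformly for }\frac\epsilon{|t|}\le\theta\le\alpha .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{harnack lem}, $H(\theta,t)$ decreases as $t\to-\infty$,
and its limit is that of $S(\theta,t)/|t|$. For $\theta\ge0$,
\[
b\sin\theta\le S\le b\sin\theta+W .
\]
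Hence $b/|t|$ tends to some $v_+\ge0$, and $H\searrow v_+\sin\theta$.
Fix $\theta\in(0,\alpha)$. Since $\kappa\le H$, monotone convergence
gives
\[
\liminf_{t\to-\infty}z(\theta,t)
\ge\lim_{t\to-\infty}\int_\theta^\alpha\frac{\sin\psi}{H(\psi,t)}\,d\psi
=\frac{\alpha-\theta}{v_+}.
\]
In particular $v_+>0$. Also $x(\theta,t)\ge b-W\cot\theta$. The same
statements hold on the left with $v_-=\lim|a|/|t|$.

The functions $u^t(y)=u(|t|y,t)$ are concave and bounded. Let $u^*$ be
a locally uniform limit on $(-v_-,v_+)$ along a sequence of times
tending to $-\infty$. Letting $\theta\searrow0$ above, we see that
$u^*$ lies above the affine function with values $\alpha/v_\pm$ at
$\pm v_\pm$.

If $n=1$, then $V=2\alpha|t|$, and so
\[
2\alpha=\int u^*\ge\frac\alpha2(v_++v_-)
\Big(\frac1{v_+}+\frac1{v_-}\Big).
\]
This forces $v_+=v_-$ and $u^*\equiv\alpha/v_+$. If $n\ge2$, then
$v_+=v_-$, and \eqref{volume eq} gives
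$V/|t|^n\to|S^{n-1}|\alpha v_+^{n-1}/n$. So the mean of $u^*$ over the
ball of radius $v_+$ is $\alpha/v_+$. Again $u^*\equiv\alpha/v_+$.

Thus $u^t$ converges to the constant $\alpha/v_+$. By concavity its
maximum converges to the same constant, so $v_\pm=v$. Also by
concavity, $|t|\tan\theta=-(u^t)_y$ tends to zero on compact subsets of
$(-v,v)$. Points with $|\theta|\ge\epsilon/|t|$ therefore leave every
such subset. As $x$ is increasing in $\theta$, they leave it on the
side given by the sign of $\theta$.
\end{proof}

\subsection{Uniqueness}
The conclusion of Lemma~\ref{asym lem} is unchanged by translations in
time and, for $n=1$, in space. We now allow such translations.

\begin{lemma}[Crossing]\label{cross lem}
Let $S_1,S_2$ be collapsed solutions with $W_2>W_1$, and let
$D=S_2-S_1$. At no time are there
$\theta_1<\theta_2<\theta_3$ with
\[
D(\theta_1)>0,\qquad D(\theta_2)<0,\qquad D(\theta_3)>0 .
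\]
\end{lemma}
\begin{proof}
We first describe $D$ at very negative times. Both bases lie in a ball
of radius $C|t|$. So $|S_i-W_i|\le C\epsilon+o(1)$ for
$|\theta|\le\epsilon/|t|$. Fixing $\epsilon$ small, we get $D>0$ there.
For $\theta\ge\epsilon/|t|$, Lemma~\ref{asym lem} and $v_2<v_1$ give
\[
\Big(\frac D{\cos\theta}\Big)'=\frac{x_2-x_1}{\cos^2\theta}<0 .
\]
The opposite inequality holds for $\theta\le-\epsilon/|t|$. Hence
$\{D(\cdot,t_0)>0\}$ is an interval $I$ for all sufficiently negative
$t_0$.

Suppose that three points as in the statement exist at a time $t_1$,
and take such a $t_0<t_1$. By Lemma~\ref{nodal lem}, each
$(\theta_i,t_1)$ is joined to $\{t=t_0\}$ by a path $\gamma_i$ in
$[-\alpha,\alpha]\times[t_0,t_1]$ on which $D\ne0$. The paths
$\gamma_1$ and $\gamma_3$ end in $I$, and $\gamma_2$ ends outside $I$.
If it ends to the left of $I$, it meets $\gamma_1$. If it ends to the
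right, it meets $\gamma_3$. Both contradict the signs of $D$.
\end{proof}

\begin{proposition}\label{collapsed unique prop}
Two collapsed solutions with the same height $W$ differ by a
translation in space and time.
\end{proposition}
\begin{proof}
Fix a time $t_1$ at which $S_1$ is defined. The radius of the second
solution takes every positive value. So we can translate that solution
until the two bases agree at time $t_1$. Then $D=S_2-S_1$ vanishes at
$(\pm\alpha,t_1)$.

Suppose $D(\theta_0,t_1)\ne0$ for some $\theta_0$. After exchanging the
solutions if necessary, $D(\theta_0,t_1)<0$. Replace $S_2(\theta,t)$ by
$S_2(\theta,t-\tau)$ with small $\tau>0$. As $H>0$, the signs of $D$ at
$-\alpha,\theta_0,\alpha$ and time $t_1$ become $+,-,+$. These signs
persist under a parabolic dilation of $S_2$ by a factor slightly larger
than one. After this dilation $W_2>W_1$, which contradicts
Lemma~\ref{cross lem}.

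So the translated solutions agree at time $t_1$, and hence at all later
times. The translation is thus the one that matches their extinction
times and points. It does not depend on $t_1$, and $t_1$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ancient thm}]
By Proposition~\ref{noncollapsed prop}, an ancient solution is either a
translate of $(N_t)$ or collapsed. In the second case we dilate it so
that $W=\alpha$. Propositions \ref{exist prop} and
\ref{collapsed unique prop} show that, up to translation, there is
exactly one such solution $(P_t)$, and that its profile is even.
Lemma~\ref{asym lem} gives $R=(1+o(1))|t|$.
\end{proof}

\end{document}
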